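\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\cl}{cl}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{M}}

\title[The vertices of the polytope of matroids]{The number of vertices of the polytope of matroids, and the universality of extremal matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The vertices of Ferroni and Fink's polytope $\Omega_{r,n}$ come from the extremal matroids, those that can be singled out by optimizing valuative invariants. We prove that if $3\leq r=o(n)$, then the logarithm of the number of vertices is $\binom{n}{r-1}^{1/2+o(1)}$, and that the exponent stays bounded away from $0$ and $1$ for $3\leq r\leq n/2$. We show that every matroid on $m$ elements is a minor of an extremal matroid on $O(m)$ elements, although almost no matroid is extremal. We also prove that $\Omega_{\lfloor n/2\rfloor,n}$ has doubly exponentially many facets, and that recognizing extremal matroids is coNP-complete in each fixed rank $r\geq 3$.
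\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By work of Derksen and Fink \cite{DF}, the real-valued valuative invariants of rank-$r$ matroids on $n$ elements form a vector space of dimension $\binom{n}{r}$. This space contains the coefficients of the Tutte polynomial and the number of flats of each rank and size. Each such matroid gives a point in the dual space, and Ferroni and Fink \cite{FF} introduced the convex hull $\Omega_{r,n}$ of these points. A matroid is \emph{extremal} if its point is a vertex. A linear inequality among valuative invariants holds for all matroids once it holds for the extremal ones, so one wants to know how many vertices there are and what the matroids at those vertices look like.

So far, extremal matroids have been found one family at a time. Bonin \cite{B1} showed that perfect matroid designs, cycle matroids of complete graphs, Dowling geometries, Bose-Burton geometries, and certain spikes are extremal, and in \cite{B2} he treated free products and further design-like matroids. Ferroni and Fink showed that there is a vertex that comes from no representable matroid, and they expected the number of vertices to be small compared with the number of matroids. More is known in rank two, where the loopless matroids give a face of the integer partition polytope. Shlyk \cite{Shlyk} proved that this polytope has $\exp(O(\log^2 n))$ vertices, and Onn and Shlyk \cite{OS} showed that its vertices can be recognized in polynomial time.

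We treat all higher ranks; by duality, it is enough to consider $r\leq n/2$. Our main result is Theorem \ref{thm:count}, which gives the following.
\begin{quote}
  \emph{Let $v(r,n)$ be the number of vertices of $\Omega_{r,n}$. If $3\leq r=o(n)$, then
  $$\log v(r,n)=\binom{n}{r-1}^{1/2+o(1)}.$$
  Also, there is a $c>0$ such that, for all large $n$ and all $r$ with $3\leq r\leq n/2$,
  $$\binom{n}{r-1}^{c}\leq \log v(r,n)\leq\binom{n}{r-1}^{1-c}.$$}
\end{quote}
For comparison, the logarithm of the number of isomorphism types of matroids is at least $\binom{n}{r-1}^{1-o(1)}$ in this range. Thus, the upper bounds confirm the expectation of Ferroni and Fink. However, by the lower bounds, the number of vertices is exponential in $n$ already in rank three, and doubly exponential when $r=\lfloor n/2\rfloor$. For $8\leq r\leq n/2$, almost all vertices come only from non-representable matroids (Corollary \ref{cor:nonrep}).

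The key to the lower bounds is a construction, given in Section \ref{sec:univ}, that attaches a chain of flats to a matroid $M$ so that the sizes of the flats in a flag reveal which elements of $M$ they contain. The main work is to force this structure using only optimization; a chain of flats alone need not suffice, since some nested matroids are not extremal \cite{B2,FF}. The construction also shows that extremality imposes no restriction on minors: every matroid on $m$ elements is a minor of an extremal matroid on at most $34m+151$ elements that is determined by its valuative invariants (Theorem \ref{thm:univ}).

We count the vertices in Section \ref{sec:count}. We then show that $\Omega_{\lfloor n/2\rfloor,n}$ has no short description by inequalities, even with extra variables (Theorem \ref{thm:facets}), and that extremal matroids of a fixed rank $r\geq 3$ have no good characterization unless $\mathrm{NP}=\mathrm{coNP}$ (Theorem \ref{thm:coNP}). Many matroids can share a vertex, so a separate argument is needed to show that almost no matroid is extremal (Theorem \ref{thm:almostall}).

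\section{Background}\label{sec:background}

Our matroid notation is that of \cite{oxley}. We write $[n]$ for $\{1,2,\ldots,n\}$ and $[a,b)$ for the set of integers $i$ with $a\leq i<b$. Logarithms are to base $2$.

\subsection{Flags and sparse paving matroids}

A \emph{point} is a rank-$1$ flat and a \emph{line} is a rank-$2$ flat. Our matroids will have large parallel classes, so the size of a point matters. We write $F\vee F'$ for $\cl(F\cup F')$. If the flat $F'$ covers the flat $F$, then we call $F'-F$ a \emph{step from $F$}. The steps from $F$ partition the complement of $F$, and in a loopless matroid each step is a disjoint union of points.

A \emph{flag} is a chain $F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_h$ of flats with $r(F_i)=i$; it is \emph{complete} if $h$ is the rank of the matroid. Its \emph{type} is the sequence $(|F_0|,|F_1-F_0|,\ldots,|F_h-F_{h-1}|)$. For loopless matroids we omit $F_0$ and the initial $0$.

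Let $2\leq k<m$. Two $k$-subsets of an $m$-set are \emph{adjacent} if they share $k-1$ elements, and a family $\mathcal{S}$ of $k$-subsets is \emph{stable} if no two members are adjacent. In that case, the $k$-subsets that are not in $\mathcal{S}$ are the bases of a \emph{sparse paving} matroid. In this matroid each $(k-1)$-set is independent, and it is a flat if and only if no member of $\mathcal{S}$ contains it. Hence different subfamilies of a stable family give matroids that have different sets of independent flats. Graham and Sloane \cite{GS} showed that there is a stable family with at least $\binom{m}{k}/m$ members, so there are at least $2^{\binom{m}{k}/m}$ rank-$k$ matroids on $[m]$.

\subsection{Valuative invariants and faces}

The \emph{$\G$-invariant} $\G(M)$ of Derksen \cite{Derksen} records, for each $0,1$-sequence, the number of orderings of $E(M)$ for which that sequence lists the successive increases in rank. The real-valued valuative invariants are exactly the linear functions of $\G(M)$ \cite{DF}; the reader may take this as their definition. Thus, up to a linear isomorphism, $\Omega_{r,n}$ is the convex hull of the vectors $\G(M)$, where $M$ has rank $r$ and $n$ elements. Constants and the number of bases are valuative. A matroid $M$ is \emph{$\G$-unique} if every matroid with the same $\G$-invariant is isomorphic to $M$. We use the following coordinates, due to Bonin and Kung \cite[Theorems 3.3 and 5.6]{BK}.

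\begin{thm}\label{thm:catenary}
  The number of flags of a given type is a valuative invariant. The numbers of complete flags of each type are the coordinates of $\G(M)$ in a basis that depends only on $r$ and $n$.
\end{thm}

A \emph{face class} is the class of all matroids whose points lie on a given nonempty face of some $\Omega_{r,n}$. As in \cite[Lemma 4.3]{FF}, the members of a face class that maximize, or that minimize, a valuative invariant again form a face class. In particular, the members that have no flags of certain types form a face class, provided that there are any. If a face class contains just one matroid up to isomorphism, then that matroid is extremal and $\G$-unique.

\begin{lemma}\label{lem:01}
  If the valuative invariants $f_1,\ldots,f_p$ take only the values $0$ and $1$ on a face class $\C$ of $\Omega_{r,n}$, then $v(r,n)$ is at least the number of distinct vectors $(f_1(N),\ldots,f_p(N))$ with $N\in\C$.
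\end{lemma}

\begin{proof}
  These vectors are the vertices of a linear image of the face, and each vertex of the image is the image of a vertex.
\end{proof}

\begin{lemma}\label{lem:pad}
  Adding a loop maps $\Omega_{r,n}$ isomorphically onto a face of $\Omega_{r,n+1}$, and adding a coloop maps it isomorphically onto a face of $\Omega_{r+1,n+1}$.
\end{lemma}

\begin{proof}
  Forbidding the types that start with $0$ gives the face class of matroids that have a loop, and adding a loop only renames the coordinates in Theorem \ref{thm:catenary}. The second assertion follows since duality permutes the entries of the $\G$-invariant.
\end{proof}

The next lemma lets us prescribe the number of points of each size.

\begin{lemma}\label{lem:mult}
  Let $W$ and $\Lambda$ be finite sets of positive integers with $\max W<2\min W$. Assume that any sum of elements of $W$ that has a repeated term and lies in $\Lambda$ has just two terms. Fix $r\geq 2$ and positive integers $m_w$, for $w\in W$. Consider the loopless rank-$r$ matroids that have $m_w$ points of size $w$ for each $w\in W$, no other points, and only lines whose sizes are in $\Lambda$. If such matroids exist, then they form a face class.
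\end{lemma}

\begin{proof}
  By forbidding types, restrict to the loopless rank-$r$ matroids on $\sum_w wm_w$ elements whose points have sizes in $W$ and whose lines have sizes in $\Lambda$. Let $X_w$ be the number of points of size $w$. By assumption, the union of two points of size $w$ is a line. Conversely, a step of size $w$ is a single point since $w<2\min W$. So there are $X_w(X_w-1)$ flags of type $(w,w)$. Hence $\sum_w(X_w-m_w)^2$ agrees with a valuative invariant on this face class; now minimize it.
\end{proof}

\section{Extremal matroids with a prescribed minor}\label{sec:univ}

\subsection{The construction}

Fix positive integers $t$, $q$, and $k$ with $4\leq k\leq tq$, and set $S=[t]\times[0,q)$. For $x=(i,j)\in S$, call $\tau(x)=i$ its \emph{level} and $\omega(x)=j$ its \emph{weight}. Let $\M$ be the set of rank-$k$ matroids on $S$ in which every set of at most four elements is independent. For $0\leq i\leq t$, let $s_i=14q$ if $i$ is even and $s_i=15q$ if $i$ is odd.

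For $M\in\M$, let $M_0$ be the direct sum of $M$ and the free matroid on $\{u_0,u_1,\ldots,u_t\}$. Take pairwise disjoint sets, called \emph{cells}, and assign to each cell $C$ a subset $A(C)$ of $E(M_0)$, as follows.
$$\begin{array}{l|l|l}
  \text{cell } C & |C| & A(C)\\ \hline
  P_x \quad (x\in S) & 10q+\omega(x) & \{x\}\\
  Q_x \quad (x\in S) & 9q & \{x,u_0,u_1,\ldots,u_{\tau(x)}\}\\
  B_i \quad (0\leq i\leq t) & 7q & \{u_0,u_1,\ldots,u_i\}\\
  B'_i \quad (0\leq i\leq t) & s_i-7q & \{u_0,u_1,\ldots,u_i\}
\end{array}$$
To form the matroid $\hM$, for each cell $C$ place one element freely on the flat of $M_0$ that $A(C)$ spans, replace that element by the parallel elements of $C$, and then delete $E(M_0)$. Formally, a set is independent in $\hM$ if it has at most one element in each cell and the sets $A(C)$, over the cells $C$ that it meets, have a transversal that is independent in $M_0$. Write $A(Y)$ for the union of the sets $A(C)$ over the cells that meet $Y$. By Rado's theorem (see \cite[Section 11.2]{oxley}), the second condition says that each subset $Y$ satisfies
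\begin{equation}\label{eq:rado}
  |Y|\leq r_{M_0}(A(Y)).
\end{equation}
The rank of $\hM$ is $\hat r=k+t+1$. Its size $\hat n$ depends only on $t$ and $q$, and
\begin{equation}\label{eq:size}
  \hat n\leq 15q(t+1)+tq(20q-1)\leq 50tq^2.
\end{equation}
In particular, $\hat n\leq 34t+15$ if $q=1$.

For a flat $F$ of $M$ and an integer $h$ with $-1\leq h\leq t$, let $Z(F,h)$ be the union of the cells $C$ with $A(C)\subseteq F\cup\{u_0,\ldots,u_h\}$. These are the cells $P_x$ with $x\in F$, the cells $Q_x$ with $x\in F$ and $\tau(x)\leq h$, and the cells $B_i$ and $B'_i$ with $i\leq h$. We call the sets $Z(F,h)$ \emph{standard}.

\begin{lemma}\label{lem:covers}
  The set $Z(F,h)$ is a flat of $\hM$ of rank $r_M(F)+h+1$. Its covers are of three kinds:
  \begin{itemize}
  \item[(a)] $Z(F,h+1)$, if $h<t$; the step has size $s_{h+1}+9q\,|\{x\in F:\tau(x)=h+1\}|$;
  \item[(b)] $Z(F',h)$, where $F'$ covers $F$; the step has size
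    $$\sum_{x\in F'-F}(10q+\omega(x))+9q\,|\{x\in F'-F:\tau(x)\leq h\}|;$$
  \item[(c)] the union of $Z(F,h)$ and any one cell that is in none of the covers above; the step has size $7q$, $8q$, or $9q$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $Z_0$ be the flat $F\cup\{u_0,\ldots,u_h\}$ of $M_0$. The cells $B_0,\ldots,B_h$ and $P_x$, for $x$ in a basis of $F$, can be represented by a basis of $Z_0$. Thus, $Z(F,h)$ has rank $r_{M_0}(Z_0)$, and $\hM/Z(F,h)$ is obtained by the same rule from $M_0/Z_0$ and the sets $A(C)-Z_0$. This contraction has no loops since $Z_0$ is a flat. By (\ref{eq:rado}), two distinct cells $C$ and $C'$ are parallel in it if and only if $(A(C)\cup A(C'))-Z_0$ lies in a point of $M_0/Z_0$. The only points that can contain such a set are $\{u_{h+1}\}$ and the sets $F'-F$, and these give (a) and (b). Each cell $P_x$ with $x\notin F$ is in a step of kind (b), which gives the sizes in (c).
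\end{proof}

We will use the following consequences repeatedly. A flag of $\hM$ in which every step has size at least $10q$ consists of standard flats. A step of kind (a) from $Z(F,-1)$ has size $14q$, since no element has level $0$. A step of kind (b) has size in $[10q,11q)\cup[19q,20q)$ if $|F'-F|=1$, which always holds when $r_M(F)\leq 2$; otherwise its size is at least $20q$. Hence the only flag of $\hM$ of type $(s_0,\ldots,s_h)$ is $Z(\emptyset,0)\subsetneq\cdots\subsetneq Z(\emptyset,h)$.

The sizes of the points of $\hM$ lie in
$$W=\{7q,8q,9q,14q\}\cup[10q,11q).$$
A sum of three or more elements of $W$ is at least $21q$. It follows that, for $j\in[0,q)$, the only ways to write $14q$, $15q$, and $19q+j$ as sums of two or more elements of $W$ are
\begin{equation}\label{eq:sums}
  14q=7q+7q,\qquad 15q=7q+8q,\qquad 19q+j=9q+(10q+j).
\end{equation}

\subsection{Forcing the structure}

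Let $\C$ be the class of matroids $N$ of rank $\hat r$ on $\hat n$ elements that satisfy two conditions:
\begin{itemize}
\item[(C1)] the type of each flag of $N$ is the type of a flag of $\hM$ for some $M\in\M$, which may depend on the flag, and
\item[(C2)] $N$ has a flag of type $(s_0,s_1,\ldots,s_t)$.
\end{itemize}
Each $\hM$ is in $\C$. By (C1), $N$ is loopless and the sizes of its points are in $W$. So if a step of $N$ contains a union of points of total size $a$, then the size of the step is either $a$ or at least $a+7q$.

\begin{lemma}\label{lem:chain}
  If $N$ satisfies \emph{(C1)} and $0\leq h\leq t$, then $N$ has at most one flag of type $(s_0,\ldots,s_h)$. Hence $\C$ is a face class.
\end{lemma}

\begin{proof}
  Assume that two such flags first differ at the flats $U_i$ and $U'_i$, of rank $i+1$. Then $U_i\vee U'_i$ covers $U_i$. This step contains $U'_i-U_i$, so its size is $s_i$ or at least $21q$. However, in any $\hM$, each step from $Z(\emptyset,i)$ has size $s_{i+1}$, which differs from $s_i$, or has size in $[7q,11q)\cup[19q,20q)$. This contradicts (C1). Thus, we obtain $\C$ by forbidding types and then maximizing the number of flags of type $(s_0,\ldots,s_t)$.
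\end{proof}

\begin{thm}\label{thm:structure}
  For each $N\in\C$, there are an $M\in\M$ and an identification of $E(N)$ with $E(\hM)$ for which
  \begin{itemize}
  \item[(1)] $N$ and $\hM$ have the same points,
  \item[(2)] each standard flat of $\hM$ is a flat of $N$ of the same rank, and
  \item[(3)] each independent set of $N$ is independent in $\hM$.
  \end{itemize}
\end{thm}

\begin{proof}
  Let $U_0\subsetneq\cdots\subsetneq U_t=U$ be the flag in (C2), and set $U_{-1}=\emptyset$. By Lemma \ref{lem:chain}, $U_0$ is the only point of size $14q$. So by (\ref{eq:sums}), for $i\geq 1$ the step $U_i-U_{i-1}$ consists of two points, of sizes $7q$ and $s_i-7q$; call them $B_i$ and $B'_i$. Split $U_0$ into halves $B_0$ and $B'_0$.

  By (C1), each step from $U$ has size $19q+j$ for some $j\in[0,q)$. By (\ref{eq:sums}), it consists of a point $P$ of size $10q+j$ and a point $Q$ of size $9q$. Call $(P,Q)$ a \emph{pair} of \emph{weight} $j$. Its \emph{level} is the least $i$ with $Q\subseteq P\vee U_i$. The level is not $-1$ since $P\ne Q$, and it is not $0$ since, by (C1), the steps from $U_0$ have size at most $15q$. So each level is in $[t]$.

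  Call a flat $Y$ \emph{skew} if $r(Y\cup U)=r(Y)+r(U)$. For such a flat and $-1\leq h\leq t$, the flat $Y\vee U_h$ has rank $r(Y)+h+1$ and meets $U$ in $U_h$. We claim that if $Y$ is skew, the pair $(P,Q)$ has level $i$, and $P\subseteq Y$, then
  \begin{equation}\label{eq:enter}
    Q\subseteq (Y\vee U_i)-(Y\vee U_{i-1}).
  \end{equation}
  Indeed, $P\vee Q\vee U_{i-1}$ is contained in $P\vee U_i$ and has the same rank, so the two flats are equal. Thus, if $Y\vee U_{i-1}$ contained $Q$, then it would contain $U_i$, which it does not.

  We next show that no two pairs have the same level and weight. Assume that distinct pairs $(P,Q)$ and $(P',Q')$ both have level $i$ and weight $j$. They give different points of $N/U$, so the line $Y=P\vee P'$ is skew. Consider the flag
  $$P\subsetneq Y\subsetneq Y\vee U_0\subsetneq\cdots\subsetneq Y\vee U_t$$
  of $N$, and a flag of the same type in some $\hM$. The latter starts with $Z(\{x\},-1)$ for some $x$ of weight $j$. The step $Y-P$ contains $P'$, so its size is $10q+j$ or at least $17q$, while the steps from $Z(\{x\},-1)$ have size at most $14q$. So the next flat in $\hM$ is $Z(\{x,y\},-1)$ for some $y\ne x$ of weight $j$, and hence $\tau(x)\ne\tau(y)$. The step from $Y\vee U_{h-1}$ to $Y\vee U_h$ contains $U_h-U_{h-1}$, so its size is $s_h$ or at least $21q$. No step of kind (b) or (c) from $Z(\{x,y\},h-1)$ has such a size. By induction on $h$, all the remaining steps in $\hM$ are of kind (a), and since $\tau(x)\ne\tau(y)$, the step to $Z(\{x,y\},i)$ has size at most $s_i+9q$. However, by (\ref{eq:enter}), the step to $Y\vee U_i$ has size at least $s_i+18q$. This contradiction proves the assertion.

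  The pairs partition $E(N)-U$, which has size $\sum_{x\in S}(19q+\omega(x))$. Therefore, for each $x\in S$, exactly one pair has level $\tau(x)$ and weight $\omega(x)$; call it $(P_x,Q_x)$. We have now identified all cells, and (1) holds. The points of $N/U$ are the sets $P_x\cup Q_x$, so the simplification of $N/U$ is a rank-$k$ matroid $M$ on $S$. For $F\subseteq S$, write $P_F$ for $\bigcup_{x\in F}P_x$.

  Let $x_1,\ldots,x_k$ be any ordered basis of $M$, and set $Y_i=P_{x_1}\vee\cdots\vee P_{x_i}$. Each step of the flag $Y_1\subsetneq\cdots\subsetneq Y_k$ has size in $[10q,11q)$ or at least $17q$. So a flag of this type in $\widehat{M'}$, for any $M'\in\M$, has only steps of kind (b) and ends at $Z(S,-1)$. It follows that $|Y_k|=|P_S|$ and that the first three steps have size less than $11q$, so they are single points. Now $Y_k$ is skew, so it is disjoint from $U$ and, by (\ref{eq:enter}), contains at most one point of each pair. Since $|P_x|>|Q_x|$ for all $x$, we get $Y_k=P_S$. Thus, $P_S$ is a skew flat, so $N|P_S=(N/U)|P_S$, and the flats of $N$ in $P_S$ are the sets $P_F$ where $F$ is a flat of $M$. What we showed about the first three steps now says that each independent set of $M$ with at most three elements is a flat. Hence $M\in\M$.

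  Let $F$ be a flat of $M$. The flat $P_F$ is skew, so $P_F\vee U_h$ has rank $r_M(F)+h+1$ and meets $U$ in $U_h$. It lies in $P_F\vee U$, which is the union of $U$ and the pairs indexed by $F$. By (\ref{eq:enter}), for $x\in F$ it contains $Q_x$ if and only if $\tau(x)\leq h$. Thus, $P_F\vee U_h=Z(F,h)$, which proves (2).

  Finally, let $Y$ be independent in $N$. By (1), $Y$ has at most one element in each cell. We can write $A(Y)=X\cup\{u_0,\ldots,u_h\}$ with $X\subseteq S$ and $h\geq -1$. Then $Y\subseteq Z(\cl_M(X),h)$, so (2) gives (\ref{eq:rado}). The same applies to each subset of $Y$, which proves (3).
\end{proof}

We call the matroid $M$ that this proof constructs the \emph{core} of $N$. The core of $\hM$ is $M$.

\subsection{Recovering the core}

We give two ways to obtain information about the core from valuative invariants. The first applies when $q=1$ and recovers the whole core.

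\begin{thm}\label{thm:univ}
  If $q=1$, then $\hM$ is extremal and $\G$-unique for each $M\in\M$. Consequently, every matroid on $m$ elements is a minor of a simple, $\G$-unique, extremal matroid on at most $34m+151$ elements.
\end{thm}

\begin{proof}
  Identify $S$ with $[t]$. The matroids in $\C$ all of whose flag types occur in $\hM$ form a face class $\C_M$ that contains $\hM$. Let $N\in\C_M$ have core $M'$, and let $F$ be a rank-$p$ flat of $M'$. By Theorem \ref{thm:structure}, $N$ has a flag that reaches $Z(F,-1)$ by $p$ steps whose sizes are multiples of $10$, and then continues through $Z(F,0),\ldots,Z(F,t)$. The step to $Z(F,h)$ has size $s_h+9$ if $h\in F$, and $s_h$ otherwise, so its size is $14$, $15$, $23$, or $24$.

  Take a flag of this type in $\hM$. Its first $p$ steps are of kind (b) since $14$ is not a multiple of $10$, so they lead to $Z(F',-1)$ for some rank-$p$ flat $F'$ of $M$. A step of kind (b) has size $10$, $19$, $20$, or at least $29$, so all later steps are of kind (a). Comparing their sizes gives $F'=F$.

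  Thus, each flat of $M'$ is a flat of $M$ of the same rank. Since the steps from a flat partition its complement, each flat of $M'$ has the same covers in both matroids, so $M'=M$. By part (3) of Theorem \ref{thm:structure}, maximizing the number of bases over $\C_M$ leaves only $\hM$, up to isomorphism. So $\hM$ is extremal and $\G$-unique.

  Now let $K$ be any matroid on $m$ elements. Four successive free coextensions of $K^*$ give a matroid $M$ on $t=m+4$ elements in which all sets of at most four elements are independent. Then $K^*$ is a minor of $\hM$, which has at most $34t+15=34m+151$ elements. Each cocircuit of $\hM$ is a union of cells, so the dual of $\hM$ is simple. This dual has the required properties.
\end{proof}

Ferroni and Fink \cite{FF} found a valuative invariant that is nonnegative on representable matroids but not on all matroids. Theorem \ref{thm:univ} extends this to every proper minor-closed class.

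\begin{cor}\label{cor:separate}
  Let $\mathcal{K}$ be a minor-closed class that omits some matroid $K$ on $m$ elements. Then some valuative invariant is nonnegative on $\mathcal{K}$ and negative on a matroid $N$ with at most $34m+151$ elements. We can choose $N$ to be representable over every infinite field over which $K$ is representable.
\end{cor}

\begin{proof}
  The matroid $N$ constructed above is not in $\mathcal{K}$ and is alone at its vertex, and an affine function separates that vertex from the points of all other matroids. Duality, direct sums with free matroids, and adding elements freely to flats preserve representability over an infinite field.
\end{proof}

For instance, some valuative inequality holds for all real matroids and fails for a complex one.

The second way applies for all $q$ and recovers the independent flats of the core by invariants that work throughout $\C$.

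\begin{thm}\label{thm:read}
  For each $X\subseteq S$ with $|X|<k$, there is a valuative invariant $\phi_X$ such that, for all $N\in\C$, we have $\phi_X(N)=1$ if $X$ is an independent flat of the core of $N$, and $\phi_X(N)=0$ otherwise.
\end{thm}

\begin{proof}
  Set $p=|X|$, and let $N\in\C$ have core $M$. Let $\chi(x_1,\ldots,x_p)$ be $1$ if $x_1,\ldots,x_p$ are distinct and form an independent flat of $M$, and $0$ otherwise. For $\mathbf{d}\in\{0,1,\ldots,t\}^p$ and $\mathbf{j}\in[0,q)^p$, let $\sigma(\mathbf{d},\mathbf{j})$ be the sum of $\chi(x_1,\ldots,x_p)$ over all sequences with $\tau(x_l)\leq d_l$ and $\omega(x_l)=j_l$ for all $l\in[p]$.

  Assume first that $1\leq d_1\leq\cdots\leq d_p$. Form a type from $(s_0,\ldots,s_t)$ by inserting after each $s_h$ the numbers $19q+j_l$ for which $d_l=h$, in order of increasing $l$. We claim that $N$ has $\sigma(\mathbf{d},\mathbf{j})$ flags of this type.

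  Assume that such a flag has reached $Z(F,h)$, having used the entries $s_0,\ldots,s_h$ but not $s_{h+1}$. The covers of kinds (a) and (b) are covers in $N$ by Theorem \ref{thm:structure}. If the next step has size $19q+j$, then by (\ref{eq:sums}) it contains some $P_x$ with $\omega(x)=j$, so it is the step of kind (b) that contains $P_x$. Its size shows that $F\cup\{x\}$ is a flat of $M$ and that $\tau(x)\leq h$. If instead the next step $T$ has size $s_{h+1}$, then $T\subseteq U$ by (\ref{eq:sums}). The next flat then meets $U$ in the flat $U_h\cup T$, which covers $U_h$ since $P_F$ is skew. By Lemma \ref{lem:chain}, $U_h\cup T=U_{h+1}$, so the next flat is $Z(F,h+1)$.

  Thus, each flag of this type consists of standard flats, and it is determined by the sequence $x_1,\ldots,x_p$ of elements that are added to $F$, which is a sequence counted by $\sigma(\mathbf{d},\mathbf{j})$. Conversely, each such sequence gives a flag of this type, since subsets of independent flats are flats and, at each stage $Z(F,h)$, all elements of $F$ have level at most $h$. This proves the claim.

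  The function $\chi$ is symmetric, and $\sigma(\mathbf{d},\mathbf{j})=0$ if some $d_l$ is $0$. So for every $\mathbf{d}$ and $\mathbf{j}$, the function $\sigma(\mathbf{d},\mathbf{j})$ agrees on $\C$ with a valuative invariant. For $X=\{(d_1,j_1),\ldots,(d_p,j_p)\}$, inclusion/exclusion shows that we can take
  \[\phi_X=\sum_{\mathbf{e}\in\{0,1\}^p}(-1)^{e_1+\cdots+e_p}\,\sigma(\mathbf{d}-\mathbf{e},\mathbf{j}).\qedhere\]
\end{proof}

\begin{cor}\label{cor:lower}
  If $5\leq k<tq$, then $\log v(\hat r,\hat n)\geq\binom{tq}{k}/(tq)$.
\end{cor}

\begin{proof}
  All rank-$k$ sparse paving matroids on $S$ are in $\M$. Apply Lemma \ref{lem:01} to the invariants $\phi_X$, using the subfamilies of a largest stable family.
\end{proof}

\section{The number of vertices}\label{sec:count}

Let $g(r,n)$ be the number of distinct $\G$-invariants of rank-$r$ matroids on $n$ elements, so $v(r,n)\leq g(r,n)$. Throughout this section, $3\leq r\leq n/2$ and $D=\binom{n}{r-1}$.

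The chain of flats in $\hM$ uses rank that we cannot spare when $r$ is fixed, so we first give a direct lower bound for that case.

\begin{lemma}\label{lem:fixed}
  For each $r\geq 3$, there is a $c_r>0$ with $\log v(r,n)\geq c_r\,n^{(r-1)/2}$ for all large $n$.
\end{lemma}

\begin{proof}
  Set $p=\lfloor\sqrt{n/126}\rfloor$ and $L=3p$, and let
  $$W=\{aL+i: a\in\{10,11,13\},\ i\in[0,p)\},\qquad \Lambda=[20L,28L)\cup[34L,35L).$$
  The sum $n_0$ of the $3p$ elements of $W$ is at most $126p^2\leq n$. A sum of three or more elements of $W$ that lies in $\Lambda$ has exactly three terms, one for each value of $a$. So by Lemma \ref{lem:mult}, the loopless rank-$r$ matroids on $n_0$ elements that have one point of each size in $W$, and whose lines have sizes in $\Lambda$, form a face class. In these matroids, a step of size $w\in W$ is the point of size $w$. Hence the number of flags of type $(w_1,\ldots,w_{r-1})\in W^{r-1}$ is $1$ if the points of these sizes are distinct and form an independent flat of the simplification, and is $0$ otherwise.

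  If $r\geq 4$, let $\mathcal{S}$ be a stable family of at least $\binom{3p}{r}/(3p)$ subsets of $W$ of size $r$. If $r=3$, let $\mathcal{S}$ be the stable family of the $p^2$ sets $\{10L+i,11L+j,13L+l\}$ for which $p$ divides $i+j+l$. For each subfamily of $\mathcal{S}$, take the corresponding sparse paving matroid on $W$ and replace each $w$ by $w$ parallel elements. The result is in the face class, so $\log v(r,n_0)\geq|\mathcal{S}|$ by Lemma \ref{lem:01}. Now apply Lemma \ref{lem:pad}.
\end{proof}

Describing a matroid by a short list of flats is a standard way to bound the number of matroids (see \cite{BPP}). For the $\G$-invariant we can do better by splitting the flags into two classes. Flags in one class have few types, so we record how many there are of each type. Flags in the other class involve few flats, so we record those flats. The next two lemmas use different splittings.

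\begin{lemma}\label{lem:upper1}
  There is an absolute constant $C$ such that, for all $\delta>0$,
  $$\log g(r,n)\leq C\,r^2\bigl(2^r+D^{\delta/2}(1+1/\delta)^{r-1}\bigr)\sqrt{D}\,\log n.$$
\end{lemma}

\begin{proof}
  Let $M$ be a rank-$r$ matroid on $[n]$. By Theorem \ref{thm:catenary}, it suffices to record the number of complete flags of each type $(a_0,a_1,\ldots,a_r)$. First record $a_0$, the number of loops; a type is then determined by $a_1,\ldots,a_{r-1}$. Call a type, and the flags of that type, \emph{light} if $a_1a_2\cdots a_{r-1}\leq\sqrt{D}$, and \emph{heavy} otherwise. The number of light types is at most
  $$\sum_{a_1,\ldots,a_{r-1}\geq 1}\Bigl(\frac{\sqrt{D}}{a_1\cdots a_{r-1}}\Bigr)^{1+\delta}\leq D^{(1+\delta)/2}(1+1/\delta)^{r-1}.$$
  There are at most $n^r$ flags of each type, so each count takes $O(r\log n)$ bits.

  Let $\mathcal{H}$ be the set of pairs $(F_{i-1},F_i)$, with $i\in[r-1]$, of consecutive flats in heavy flags. An $(r-1)$-set $I$ gives at most $r2^r$ pairs $(\cl(J-\{e\}),\cl(J))$ with $e\in J\subseteq I$. Each pair in $\mathcal{H}$ arises from more than $\sqrt{D}$ sets $I$, since we can form $I$ by taking one element from each of the first $r-1$ steps of a heavy flag that contains the pair. There are $D$ sets $I$, so $|\mathcal{H}|\leq r2^r\sqrt{D}$. Record the pairs in $\mathcal{H}$, naming each flat by its size and its lexicographically first basis; this takes $O(r\log n)$ bits per pair. The heavy flags correspond to the sequences $F_0,\ldots,F_{r-1}$ whose consecutive pairs are in $\mathcal{H}$ and whose sizes give a heavy type, so this record determines the number of flags of each heavy type.
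\end{proof}

\begin{lemma}\label{lem:upper2}
  For each $\epsilon>0$, there is a $\gamma>0$ such that $\log g(r,n)\leq D^{1-\gamma}$ whenever $n$ is large and $\epsilon n\leq r\leq n/2$.
\end{lemma}

\begin{proof}
  Call a flat \emph{central} if its rank is at least $3r/4$ and its nullity is at most $r/4$. The type of a flag shows whether the flag contains a central flat. So $\G(M)$ is determined by the counts for the types of complete flags that do, along with a list of the flats that are not central and their ranks.

  The type of a complete flag is determined by the $r$-subset $R=\{|F_l|+1:0\leq l<r\}$ of $[n]$. If $F_i$ has nullity $j$, then the symmetric difference of $R$ and $[i+j]$ has $j+r-i$ elements, which is at most $r/2$ if $F_i$ is central. So we need at most $(n+1)^2\binom{n}{\lfloor r/2\rfloor}$ counts.

  A theorem of Bollob\'as \cite{Bollobas} says that if $a$-sets $X_1,\ldots,X_m$ and $b$-sets $Y_1,\ldots,Y_m$ satisfy $X_l\cap Y_{l'}=\emptyset$ exactly when $l=l'$, then $m\leq\binom{a+b}{a}$. Pairing a basis of each flat with the complement of that flat shows that the number of flats of rank $i$ and nullity $j$ is at most $\binom{n-j}{i}\leq(1-j/n)^i\binom{n}{i}$. So the number of flats that are not central is at most
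  $$(n+1)^2\max\Bigl\{\binom{n}{\lfloor 3r/4\rfloor},\ (1-\epsilon/4)^{3\epsilon n/4}\binom{n}{r}\Bigr\}.$$

  For $i\leq 7r/8$ we have $\binom{n}{i-1}\leq\frac79\binom{n}{i}$, so $\binom{n}{\lfloor r/2\rfloor}\leq\binom{n}{\lfloor 3r/4\rfloor}\leq(7/9)^{r/8-1}\binom{n}{r}$. Also, $\binom{n}{r}\leq nD$, and each count and each flat takes $O(n\log n)$ bits. Hence there is a $\gamma>0$, depending only on $\epsilon$, with $\log g(r,n)\leq 2^{-\gamma n}D\leq D^{1-\gamma}$ for large $n$.
\end{proof}

\begin{thm}\label{thm:count}
  \begin{itemize}
  \item[(a)] If $n\to\infty$ with $r\geq 3$ and $r/n\to 0$, then both $\log v(r,n)$ and $\log g(r,n)$ are $D^{1/2+o(1)}$.
  \item[(b)] There is a $c>0$ such that $D^c\leq\log v(r,n)\leq\log g(r,n)\leq D^{1-c}$ whenever $n$ is large and $3\leq r\leq n/2$.
  \end{itemize}
\end{thm}

\begin{proof}
  Assume that $r/n\to 0$. Since $D\geq(n/r)^{r-1}$ and $D\geq n$, we have $K^r\log n=D^{o(1)}$ for each constant $K\geq 1$. So Lemma \ref{lem:upper1} gives $\log g(r,n)\leq D^{(1+\delta)/2+o(1)}$ for each fixed $\delta>0$, which is the upper bound in (a).

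  For the lower bound, by passing to subsequences we may assume that $r$ is constant or $r\to\infty$. Lemma \ref{lem:fixed} treats the first case. In the second, fix $\delta$ with $0<\delta<1/2$, and set
  $$t=\lceil\delta r\rceil,\qquad k=r-t-1,\qquad q=\bigl\lfloor\sqrt{n/(50t)}\bigr\rfloor.$$
  Then $\hat r=r$, and $\hat n\leq n$ by (\ref{eq:size}). For large $n$ we have $tq/k\geq c_\delta\sqrt{n/r}$, where $c_\delta>0$ depends only on $\delta$; in particular, $5\leq k<tq$. By Corollary \ref{cor:lower} and Lemma \ref{lem:pad},
  $$\log v(r,n)\geq\frac{1}{k}\binom{tq-1}{k-1}\geq\frac1k\Bigl(\frac{tq}{k}\Bigr)^{k-1}\geq\Bigl(\frac nr\Bigr)^{(1-\delta-o(1))r/2}.$$
  Since $D\leq(en/r)^r$ and $\delta$ is arbitrary, (a) follows.

  By (a), there is an $\epsilon>0$ such that (b) holds with $c=1/3$ for $3\leq r\leq\epsilon n$; otherwise there would be a sequence of counterexamples with $r/n\to 0$. Now let $\epsilon n\leq r\leq n/2$. Lemma \ref{lem:upper2} gives the upper bound. For the lower bound, take $q=1$, $t=\lfloor\epsilon n/35\rfloor$, and $k=\lfloor t/2\rfloor$. For large $n$ we have $\hat n\leq\epsilon n\leq\min\{r,n-r\}$, so Corollary \ref{cor:lower} and Lemma \ref{lem:pad} give $\log v(r,n)\geq\binom{t}{k}/t\geq 2^{\epsilon n/36}\geq D^{\epsilon/36}$.
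\end{proof}

For fixed $r$, Lemma \ref{lem:fixed} and the case $\delta=1/\log n$ of Lemma \ref{lem:upper1} determine $\log v(r,n)$ up to a factor of $O((\log n)^r)$. When $r$ is proportional to $n$, we have not determined the exponent of $D$.

\begin{cor}\label{cor:nonrep}
  For $8\leq r\leq n/2$, the proportion of the vertices of $\Omega_{r,n}$ that come from a representable matroid tends to $0$ as $n\to\infty$.
\end{cor}

\begin{proof}
  Nelson \cite{Nelson} showed that at most $2^{n^3/4}$ matroids on $[n]$ are representable if $n\geq 12$. By Lemmas \ref{lem:pad} and \ref{lem:fixed}, $\log v(r,n)\geq\log v(8,\lceil n/2\rceil)\geq c_8(n/2)^{7/2}$ for large $n$.
\end{proof}

\section{Facets}\label{sec:facets}

The facets of $\Omega_{r,n}$ give the irredundant linear inequalities among valuative invariants. The \emph{extension complexity} of a polytope is the least number of facets of a polytope of which it is an affine image; it does not increase when we pass to a face or an affine image. The \emph{stable set polytope} of a graph is the convex hull of the characteristic vectors of its stable sets. Fiorini, Massar, Pokutta, Tiwary, and de Wolf \cite{FMPTW} proved that, for some $c>0$ and all large $p$, there is a graph on $p$ vertices whose stable set polytope has extension complexity at least $2^{c\sqrt p}$. The second half of the proof below adapts the familiar device of subdividing edges (see, e.g., \cite{AT}).

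\begin{thm}\label{thm:facets}
  The stable set polytope of any graph on $2^{h-1}$ vertices is an affine image of a face of some $\Omega_{r,n}$ with $n=O(h)$. Hence, for some $c>0$ and all large $n$, the extension complexity of $\Omega_{\lfloor n/2\rfloor,n}$, and so its number of facets, is at least $2^{2^{cn}}$.
\end{thm}

\begin{proof}
  Let $H$ be the Cartesian product of two $h$-dimensional cube graphs and a $5$-cycle. Its vertices are the triples $(a,b,z)$ with $a,b\in\{0,1\}^h$ and $z\in\mathbb{Z}_5$, and it has no triangles. Set $q=1$, $t=4h+6$, and $k=2h+3$. Regard $S$ as consisting of two elements for each of the $2h$ bits, the set $\mathbb{Z}_5$, and an element $\infty$. Identify $(a,b,z)$ with the $k$-subset of $S$ that consists of the $2h$ elements specified by $a$ and $b$, along with $z$, $z+1$, and $\infty$. Two vertices are adjacent in $H$ if and only if they are adjacent as $k$-sets.

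  By Theorem \ref{thm:read}, we get a face class in $\C$ by requiring $\phi_X=1$ for all $(k-2)$-sets $X$ and for all $(k-1)$-sets $X$ that lie in no vertex of $H$. Let $M$ be the core of a matroid in this class, so all $(k-1)$-sets are independent in $M$. Let $Y$ be a dependent $k$-set. No $(k-1)$-subset of $Y$ is a flat, so each lies in a vertex of $H$. If $\infty\notin Y$, then the $k$ sets $(Y-\{y\})\cup\{\infty\}$ would be pairwise adjacent vertices of $H$, which is impossible. So $\infty\in Y$, and since $Y-\{\infty\}$ lies in a vertex, $Y$ is a vertex. If two dependent $k$-sets $Y$ and $Y'$ were adjacent, then $Y\cup Y'$ would have rank $k-1$, so $(Y\cup Y')-\{\infty\}$ would be a dependent $k$-set without $\infty$. Thus, the dependent $k$-sets of $M$ form a stable set of $H$, and its characteristic vector has entry $1-\phi_{Y-\{\infty\}}$ at the vertex $Y$. Every stable set arises, from a sparse paving core. So the face maps onto the stable set polytope of $H$.

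  Let $\Gamma$ be a graph whose vertices are the vectors of even weight in $\{0,1\}^h$, and orient its edges. For each vertex $a$ of $\Gamma$, let $H_a$ be the subgraph of $H$ induced by $(a,a,1)$ and all $(a,y,0)$ and $(y,a,2)$ with $y\in\{0,1\}^h$. It is connected and bipartite, and one side, which we call the \emph{even side}, consists of the vertices $(a,y,0)$ and $(y,a,2)$ with $y$ of even weight. For each edge $(a,b)$ of $\Gamma$, let $H_{ab}$ be the edge of $H$ that joins $(a,b,3)$ and $(a,b,4)$. These subgraphs are disjoint. The only edges of $H$ between them join $(a,b,4)$ to the vertex $(a,b,0)$ of $H_a$, and $(a,b,3)$ to the vertex $(a,b,2)$ of $H_b$.

  The stable sets of $H$ that lie in the union of these subgraphs and meet every edge of each of them give a face of the stable set polytope. Such a set contains one side of each $H_a$. A choice of sides extends to such a set if and only if the vertices $a$ for which the even side is chosen form a stable set of $\Gamma$. So projecting this face onto the coordinates $(a,a,0)$ gives the stable set polytope of $\Gamma$. The last assertion follows from Lemma \ref{lem:pad} and the result of \cite{FMPTW}.
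\end{proof}

\section{Recognizing extremal matroids}\label{sec:coNP}

In this section the rank is fixed, and a matroid is given by its ground set and a list of its bases. We reduce from deciding whether a homogeneous linear system has a nonzero solution with entries in $\{-1,0,1\}$. The hardness of that problem goes back to van Emde Boas \cite{vEB}; we derive the sparse form that we need.

\begin{thm}\label{thm:coNP}
  For each fixed $r\geq 3$, deciding whether a rank-$r$ matroid is extremal is coNP-complete.
\end{thm}

\begin{proof}
  If $M$ is not extremal, then by Carath\'eodory's theorem its point is a convex combination of at most $\binom nr$ other points that come from matroids. Given those matroids, we can check this in polynomial time by counting flags and solving a linear program. So the problem is in coNP. By Lemma \ref{lem:pad}, it suffices to prove hardness for $r=3$.

  The following problem is NP-complete \cite{Schaefer}: given a list of $3$-sets of variables $x_i$, decide whether some $0,1$-assignment gives each set exactly one $1$. For such an instance, consider the equations
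  $$x_i+x'_i-u=0,\qquad x_i-x'_i-d_i=0,\qquad x_a+x_b+x_c-u=0,$$
  for all $i$ and all listed sets $\{x_a,x_b,x_c\}$, where all unknowns range over $\{-1,0,1\}$. If $u=0$, then $d_i=2x_i$, so all unknowns are $0$. The solutions with $u=1$ correspond to the desired assignments, and those with $u=-1$ are their negatives.

  Replace each unknown by a cyclic sequence of new unknowns, of even length at least four, and require that consecutive ones sum to $0$. Take the sequence long enough that each occurrence of the old unknown, or of its negative, can be replaced by a different new unknown of the appropriate parity. The resulting system has the form $\sum_{j\in R_i}z_j=0$, for $i\in[m]$, with $|R_i|\in\{2,3\}$. The sets $T_j=\{i:j\in R_i\}$ are distinct and have size $2$ or $3$. In an integer solution in which all $z_j\geq -1$, all $z_j$ are in $\{-1,0,1\}$. Setting $y_j=z_j+1$, let $\Pi$ be the convex hull of the nonnegative integer solutions of
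  \begin{equation}\label{eq:system}
    \sum_{j\in R_i}y_j=|R_i|\qquad\text{for all } i\in[m].
  \end{equation}
  This polytope is centrally symmetric about the all-ones vector $\mathbf{1}$. So $\mathbf{1}$ is a vertex of $\Pi$ if and only if it is the only solution, that is, if and only if no desired assignment exists.

  We now realize $\Pi$ as a face. Set $L=4m^4+1$ and $w_i=L^4+i^4L^3+i^3L^2+i^2L+i$ for $0\leq i\leq m$. The base-$L$ digits of a sum of at most four of these numbers give the number of terms and the first four power sums of their indices, and so determine the terms. Sums of five or more terms are larger than all such sums. Set $\ell_j=w_0+\sum_{i\in T_j}w_i$, and let $\Lambda$ consist of the numbers $\ell_j$ and the sums $w_i+w_{i'}$ with $i,i'\in[m]$. By Lemma \ref{lem:mult}, we get a face class of rank-$3$ matroids by requiring one point $O$ of size $w_0$, exactly $|R_i|$ points of size $w_i$ for each $i\in[m]$, and line sizes in $\Lambda$.

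  In such a matroid, the size of a line determines the sizes of its points. So each line through $O$ has some size $\ell_j$, and all other lines have two points. The lines through $O$ partition the other points, so the numbers $y_j$ of lines of size $\ell_j$ satisfy (\ref{eq:system}). Conversely, each nonnegative integer solution $\mathbf{y}$ gives such a partition, with at least two parts, and hence a matroid $M_{\mathbf{y}}$ in the face class. Counting pairs of points shows that the number of lines of each size is an affine function of $\mathbf{y}$, and so the same holds for the number of flags of each type. These numbers determine $\mathbf{y}$. Thus, the face is affinely isomorphic to $\Pi$, so $M_{\mathbf{1}}$ is extremal if and only if no desired assignment exists. This matroid has polynomially many elements and can be constructed in polynomial time.
\end{proof}

\section{Almost no matroid is extremal}\label{sec:almostall}

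Let $U(M)$ be the set of dependent $r(M)$-sets of $M$ that are not circuit-hyperplanes. We use the following result of Pendavingh and van der Pol \cite[Theorem 1.3]{PvdP}.

\begin{thm}\label{thm:PvdP}
  There is a class $\mathcal{N}$ that contains a proportion $1-o(1)$ of the matroids on $[n]$ and for which, uniformly in $r$, the logarithm of the number of sets $U(M)$, as $M$ ranges over the rank-$r$ matroids on $[n]$ in $\mathcal{N}$, is $O\bigl(\binom{n}{\lfloor n/2\rfloor}(\log n)^3/n^2\bigr)$.
\end{thm}

\begin{thm}\label{thm:almostall}
  The proportion of the matroids on $[n]$ that are extremal tends to $0$ as $n\to\infty$.
\end{thm}

\begin{proof}
  Let $m_n$ be the number of matroids on $[n]$, so $\log m_n\geq\binom{n}{\lfloor n/2\rfloor}/n$. A matroid $M$ is determined by its rank, $U(M)$, and its circuit-hyperplanes, and there are $2^{O(n^3)}$ families of fewer than $n^2$ subsets of $[n]$. So by Theorem \ref{thm:PvdP}, only $o(m_n)$ matroids have fewer than $n^2$ circuit-hyperplanes.

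  Call a basis $H$ of a rank-$r$ matroid $M$ on $[n]$ \emph{loose} if $M$ is obtained from a matroid $M_H$ by relaxing the circuit-hyperplane $H$. The rank functions of $M$ and $M_H$ differ only at $H$. So only the $r!\,(n-r)!$ orderings that begin with $H$ contribute to $\G(M_H)-\G(M)$, and this difference is a nonzero vector $\Delta$ that depends only on $r$ and $n$. Let $H$ and $H'$ be distinct loose bases that are not adjacent. Each instance of the local rank axioms,
  $$r(X)\leq r(X\cup\{a\})\leq r(X)+1,$$
  $$r(X)+r(X\cup\{a,b\})\leq r(X\cup\{a\})+r(X\cup\{b\}),$$
  involves at most one of $H$ and $H'$. Thus, lowering the ranks of both sets by one gives a matroid, and its $\G$-invariant is $\G(M)+2\Delta$. So $\G(M_H)$ is the midpoint of two other $\G$-invariants, and $M_H$ is not extremal.

  It follows that the loose bases $H$ of $M$ for which $M_H$ is extremal are pairwise adjacent, so there are at most $n$ of them. Hence there are at most $nm_n$ pairs that consist of an extremal matroid on $[n]$ and one of its circuit-hyperplanes. So at most $m_n/n$ extremal matroids have $n^2$ or more circuit-hyperplanes, which completes the proof.
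\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} D.~Avis and H.R.~Tiwary, On the extension complexity of combinatorial polytopes, \emph{Math. Program.} \textbf{153} (2015) 95--115.

\bibitem{BPP} N.~Bansal, R.~Pendavingh, and J.~van der Pol, On the number of matroids, \emph{Combinatorica} \textbf{35} (2015) 253--277.

\bibitem{Bollobas} B.~Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{16} (1965) 447--452.

\bibitem{B1} J.E.~Bonin, Characterizations of certain matroids by maximizing valuative invariants, arXiv:2507.14720.

\bibitem{B2} J.E.~Bonin, Free products, extremal matroids, and a generalization of perfect matroid designs, arXiv:2607.09972.

\bibitem{BK} J.E.~Bonin and J.P.S.~Kung, The $\G$-invariant and catenary data of a matroid, \emph{Adv. in Appl. Math.} \textbf{94} (2018) 39--70.

\bibitem{Derksen} H.~Derksen, Symmetric and quasi-symmetric functions associated to polymatroids, \emph{J. Algebraic Combin.} \textbf{30} (2009) 43--86.

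\bibitem{DF} H.~Derksen and A.~Fink, Valuative invariants for polymatroids, \emph{Adv. Math.} \textbf{225} (2010) 1840--1892.

\bibitem{vEB} P.~van Emde Boas, Another NP-complete partition problem and the complexity of computing short vectors in a lattice, Report 81-04, University of Amsterdam, 1981.

\bibitem{FF} L.~Ferroni and A.~Fink, The polytope of all matroids, arXiv:2502.20157.

\bibitem{FMPTW} S.~Fiorini, S.~Massar, S.~Pokutta, H.R.~Tiwary, and R.~de Wolf, Exponential lower bounds for polytopes in combinatorial optimization, \emph{J. ACM} \textbf{62} (2015) Art.~17.

\bibitem{GS} R.L.~Graham and N.J.A.~Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} \textbf{26} (1980) 37--43.

\bibitem{Nelson} P.~Nelson, Almost all matroids are nonrepresentable, \emph{Bull. Lond. Math. Soc.} \textbf{50} (2018) 245--248.

\bibitem{OS} S.~Onn and V.A.~Shlyk, Some efficiently solvable problems over integer partition polytopes, \emph{Discrete Appl. Math.} \textbf{180} (2015) 135--140.

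\bibitem{oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{PvdP} R.~Pendavingh and J.~van der Pol, On the number of bases of almost all matroids, \emph{Combinatorica} \textbf{38} (2018) 955--985; arXiv:1602.04763.

\bibitem{Schaefer} T.J.~Schaefer, The complexity of satisfiability problems, in: \emph{Proc. 10th ACM Symposium on Theory of Computing} (1978) 216--226.

\bibitem{Shlyk} V.A.~Shlyk, On the vertex growth rate of integer partition polytopes and their non-vertex structure, arXiv:2611.24835.

\end{thebibliography}

\end{document}
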